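\documentclass[a4paper,11pt]{article}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Psp}{P_{\mathrm{sp}}}
\newcommand{\oin}{\omega_{\mathrm{inert}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mydef}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\sffamily\bfseries The $4$-rank of class groups of $K(\sqrt{n})$ via genus theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
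\maketitle

\begin{abstract}
For a fixed quadratic field $K$, Koymans, Morgan and Smit gave a formula for the $4$-rank of $\Cl(K(\sqrt n))$ for $100\%$ of squarefree $n$. We give a short proof, based on genus characters and elementary upper bounds for sums of multiplicative functions. It saves a power of $\log X$ in the number of exceptions up to $X$, and it corrects the constant term of the formula when $K$ is real and $n$ is negative.
\end{abstract}

\section{Introduction}

Genus theory determines the $2$-rank of the class group of a quadratic field. The next invariant is the $4$-rank, defined for a finite abelian group $C$ by $\rk_4\, C=\dim_{\F_2}2C/4C$. For quadratic fields it behaves randomly: Fouvry and Kl\"uners \cite{FK} showed that it follows Gerth's version \cite{G} of the Cohen--Lenstra heuristics.

The picture changes for the fields $K_n=K(\sqrt n)$, where $K$ is a fixed quadratic field and $n$ runs over the squarefree integers. Here the $4$-rank is almost always given by a simple formula. For $K=\Q(i)$, Fouvry and Koymans \cite{FKo} obtained such a formula for a positive proportion of odd $n>0$, and Fouvry, Koymans and Pagano \cite{FKP} obtained it for $100\%$ of them. Koymans, Morgan and Smit \cite{KMS} then treated arbitrary $K$. More recently, Xu and Zhu \cite{XZ} have studied the $8$-rank when $K$ is real of odd class number and $n<0$.

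This paper gives a simpler proof of the main theorem of \cite{KMS}, in the following form. We let $\Delta_n$ be the discriminant of $\Q(\sqrt n)$. The function $\omega$ counts distinct prime factors, and $\oin$ counts those that are inert in $K$.

\begin{theorem}\label{tMain}
Let $K$ be a quadratic field of discriminant $\Delta$. For all but $O(X(\log X)^{-1/200})$ of the squarefree integers $n$ with $|n|\le X$, and so for $100\%$ of squarefree $n$, we have
\begin{equation}\label{eMain}
\rk_4\,\Cl(K_n)=\oin(\Delta_n)+\omega(\Delta)+\dim_{\F_2}\Cl(K)[2]-\delta,
\end{equation}
where $\delta=3$ if $K$ is real and $n>0$, and $\delta=2$ otherwise.
\end{theorem}

\begin{remark}
If $K$ is imaginary or $n>0$, then \eqref{eMain} is exactly the formula of \cite[Theorem 1.1]{KMS}. If $K$ is real and $n<0$, the statement there has $3$ in place of our $2$, and needs to be corrected. Remark \ref{rSign} locates the discrepancy and checks our constant on an example.
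\end{remark}

The only earlier proof that we know for general $K$ is that of \cite{KMS}. Its algebraic part constructs unramified cyclic quartic extensions and compares several Selmer groups, using the Greenberg--Wiles formula. Its analytic part evaluates a sum of Jacobi symbols in six variables by the method of \cite{HB,FK}, using the quadratic large sieve and a Siegel--Walfisz theorem. None of these tools is needed below, nor is the Chebotarev density theorem. Our algebraic inputs are Hilbert's Theorem 90 and basic class field theory. Our analytic inputs are the estimates of Chebyshev and Mertens, and the fact that $L(1,\chi)\neq0$ for finitely many real characters $\chi$ depending only on $K$.

The bound for the exceptional set in \cite[Section 6]{KMS} is $O(X/\log\log X)$, and Theorem \ref{tMain} confirms the expectation, stated there, that a power of $\log X$ can be saved. We have not optimised the exponent. For $K=\Q(i)$ and odd $n$, the better exponent $1/8$ is proved in \cite{FKP}.

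\subsection{Sketch of the proof of Theorem \ref{tMain}}
As in R\'edei's work on quadratic fields \cite{R} (see also \cite{St}), we compute the $4$-rank as the dimension of the space of quadratic characters of $\Cl(K_n)$ that are trivial on $\Cl(K_n)[2]$. Under a condition on Legendre symbols, which we call genericity, every such character is a genus character, meaning that it comes from $\Q$. A genus character sees only the norm of an ideal. The $4$-rank is therefore the dimension of the group of genus characters minus the dimension of a group of norms, and both are easy to compute. From \cite{KMS} we take the idea of applying norms, first to $K$ and then to $\Q$, and showing that the results are squares.

The main requirement for genericity is, roughly, that no divisor $d\ne1$ of $n$ composed of split primes is a square modulo $n/d$. The corresponding conditions on $d$ in \cite[Theorems 3.6 and 3.8]{KMS} also involve the primes dividing $d$. We discard those, so that for fixed $d$ the condition on $n/d$ is multiplicative. Heuristically, if $n$ has $i$ inert and $j$ split prime factors, then the expected number of offending $d$ is of order $2^{-i}(3/2)^j$. This does not tend to $0$ on average over $n$, but it does for typical $n$, where $i$ and $j$ are large and nearly equal. We exploit this by weighting $n$ according to its inert prime factors below a small power of $d$. Weights of this kind are standard in the study of divisors, see \cite{HT}. Since the primes involved are small compared with $d$, the periodicity of the Jacobi symbol gives enough cancellation.

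\subsection{Layout of the paper}
Section \ref{sTools} contains two classical estimates. In Section \ref{sGenus} we define generic integers and prove \eqref{eMain} for all of them. Section \ref{sCount} bounds the number of integers that are not generic, and Section \ref{sEnd} concludes.

\subsection{Conventions}
The field $K$ is fixed, implied constants may depend on it, and $X$ is large. Squarefree integers and their divisors may have either sign, but summation variables are positive. The letters $p,p',q$ denote primes, $\leg{\cdot}{\cdot}$ is the Kronecker symbol, and $p^*=(-1)^{(p-1)/2}p$ for odd $p$. Ideals are non-zero fractional ideals, $N$ is their absolute norm, and class groups are taken in the ordinary sense. A quadratic character is any homomorphism to $\{\pm1\}$, and all dimensions are over $\F_2$.

\section{Two elementary estimates}\label{sTools}
Both lemmas of this section are well known; for the first, compare \cite[Theorem 2.14]{MV}. We include the proofs because the uniformity matters.

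\begin{lemma}\label{lMult}
Let $f$ be multiplicative with $0\le f(p)\le2$ for all $p$. For $x\ge1$ we have, with an absolute implied constant,
\[
\sum_{m\le x}\mu^2(m)f(m)\ll\frac{x}{\log 2x}\exp\Big(\sum_{p\le x}\frac{f(p)}{p}\Big).
\]
\end{lemma}

\begin{proof}
For squarefree $1\le m\le x$ we have $\log 2x\le 2x/m+\sum_{p\mid m}\log p$. Multiplying by $f(m)$, summing, and using Chebyshev's bound, we get
\[
\log 2x\sum_{m\le x}\mu^2(m)f(m)\le\sum_{m\le x}\mu^2(m)f(m)\Big(\frac{2x}{m}+2\sum_{p\le x/m}\log p\Big)\ll x\prod_{p\le x}\Big(1+\frac{f(p)}{p}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lPrimes}
Let $\chi$ be a real non-principal Dirichlet character modulo $k$. For $x\ge3$ we have, with an absolute implied constant,
\[
\sum_{p\le x}\frac{\chi(p)}{p}\le\log\log k+O(1).
\]
For fixed $\chi$, the sum is bounded in absolute value.
\end{lemma}

\begin{proof}
Put $\sigma=1+1/\log x$. The estimates of Chebyshev and Mertens give
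\[
\sum_{p\le x}(p^{-1}-p^{-\sigma})+\sum_{p>x}p^{-\sigma}\ll1,
\]
so our sum equals $\log L(\sigma,\chi)+O(1)$. The partial sums of $\chi$ are bounded by $k$, so partial summation gives $L(\sigma,\chi)\le\sum_{m\le k}1/m+O(1)\ll\log k$. The last assertion follows from $L(1,\chi)\ne0$.
\end{proof}

In particular, the split primes $p\le x$ and the inert primes $p\le x$ each have reciprocal sum $\frac12\log\log x+O(1)$.

\section{Genus characters}\label{sGenus}
For squarefree $n$, let $P(n)$ be the set of primes that divide $n$ but not $2\Delta$, and let $\Psp(n)$ be the subset of those that split in $K$. Call a squarefree integer \emph{admissible} if each of its prime factors divides $2\Delta$ or lies in $\Psp(n)$.

\begin{mydef}\label{dGeneric}
A squarefree integer $n$ is \emph{generic} if the following conditions hold.
\begin{itemize}
\item[\textup{(A)}] For every admissible $d\ne1$ there is $p\in P(n)$ with $\leg dp=-1$.
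\item[\textup{(B)}] For every squarefree $u\mid2\Delta$ that is not a square in $K$, there is $p\in\Psp(n)$ with $\leg up=-1$.
\end{itemize}
\end{mydef}

Throughout this section $n$ is generic, $L=K_n$ and $C=\Cl(L)$. Taking $d=-1$ in (A) shows that $P(n)$ contains a prime congruent to $3$ modulo $4$. In particular $L/\Q$ is biquadratic. By class field theory, the quadratic characters of $C$ are the Artin characters $\chi_\alpha$ of the extensions $L(\sqrt\alpha)/L$ that are unramified at all places.

\subsection{Descent to \texorpdfstring{$K$}{K}}
If $E/F$ is a quadratic extension of number fields and $x\in E^*$, then
\begin{equation}\label{e90}
N_{E/F}(x)\in F^{*2}\quad\Longrightarrow\quad x\in F^*E^{*2}.
\end{equation}
Indeed, if $N_{E/F}(x)=c^2$, then Hilbert's Theorem 90 gives $x/c=y/\bar y=y^2/N_{E/F}(y)$ for some $y\in E^*$.

\begin{lemma}\label{lSquare}
Suppose that $b\in K^*$ generates the square of an ideal of $K$, and that $b$ is a square in $K_\fp$ for all $\fp$ above $\Psp(n)$. Then $b$ is a square in $K$.
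\end{lemma}

\begin{proof}
We have $N_{K/\Q}(b)=\pm c^2$ with $c\in\Q^*$, and this norm is a square in $\Q_p$ for all $p\in\Psp(n)$. The minus sign would force $K$ to be real, and would then contradict (B) with $u=-1$. So \eqref{e90} gives $b\in uK^{*2}$ for some squarefree integer $u$. As $u$ has even valuation at every prime of $K$, it divides $\Delta$. It is a square in $K_\fp=\Q_p$ for all $p\in\Psp(n)$, and hence a square in $K$ by (B).
\end{proof}

Let $V$ be the group of $a\in K^*$ such that $a\OO_L$ is the square of an ideal, and denote this ideal by $\fA_a$.

\begin{corollary}\label{cDescent}
\textup{(i)} Every class in $C[2]$ contains some $\fA_a$ with $a\in V$, and every quadratic character of $C$ equals $\chi_b$ for some $b\in V$.

\textup{(ii)} The primes of $K$ above $\Psp(n)$ generate $\Cl(K)/2\Cl(K)$.
\end{corollary}

\begin{proof}
For (i), it suffices to show that any $\alpha\in L^*$ generating the square of an ideal lies in $K^*L^{*2}$. The norm $N_{L/K}(\alpha)$ generates the square of an ideal of $K$. At a prime $\fp$ above $\Psp(n)$ the extension $L/K$ is tamely ramified, so a norm of even valuation is a square in $K_\fp$. Now apply Lemma \ref{lSquare} and \eqref{e90}.

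If (ii) failed, there would be an unramified quadratic extension $K(\sqrt b)/K$ in which all these primes split, contrary to Lemma \ref{lSquare}.
\end{proof}

Let $S$ be the set of rational primes $q$ such that $q$ is not inert in $K$ and the primes of $K$ above $q$ ramify in $L$. The elements of $S$ not dividing $2\Delta$ are exactly those of $\Psp(n)$. An element $a\in K^*$ lies in $V$ if and only if
\begin{equation}\label{eV}
a\OO_K=\mathfrak t\,\mathfrak a^2,
\end{equation}
where $\mathfrak a$ is an ideal and $\mathfrak t$ is a product of distinct primes that ramify in $L/K$. For $a\in V$, let $d(a)$ be the squarefree integer representing $N_{K/\Q}(a)$ modulo $\Q^{*2}$. Inert primes have square norm, so \eqref{eV} shows that all prime factors of $d(a)$ lie in $S$. Thus $d(a)$ is admissible. Note also that
\begin{equation}\label{eNorm}
N\fA_a=|N_{K/\Q}(a)|\in|d(a)|\,\Q^{*2}.
\end{equation}

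\subsection{Descent to \texorpdfstring{$\Q$}{Q}}
Let $G$ be the group of \emph{genus characters}, that is, the quadratic characters of $C$ of the form $\chi_r$ with $r\in\Q^*$. Counting them is a special case of Leopoldt's genus theory \cite{Leo}.

\begin{lemma}\label{lGenus}
We have $\dim G=\omega(\Delta)+|S|+\oin(\Delta_n)-\delta$. If $r>0$ is a product of numbers $p^*$ with $p\in P(n)$, then $L(\sqrt r)/L$ is unramified at all places, so that $\chi_r\in G$.
\end{lemma}

\begin{proof}
The group $\Gal(\Q^{\mathrm{ab}}/\Q)$ is the direct product of its inertia subgroups $I_p$, so Kummer theory gives $\Q^*/\Q^{*2}\cong\bigoplus_p\mathrm{Hom}(I_p,\{\pm1\})$. The extension $L(\sqrt r)/L$ is unramified above $p$ exactly when the $p$-component of $r$ factors through the image of $I_p$ in $\Gal(L/\Q)$. This leaves $e_p$ choices for that component, where $e_p$ is the ramification index of $p$ in $L/\Q$. Computing $e_p$ in the tower $L/K/\Q$, we see that the classes $r$ with $L(\sqrt r)/L$ unramified at all finite places form a group of order
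\[
\prod_pe_p=2^{\omega(\Delta)}\cdot2^{|S|+\oin(\Delta_n)}.
\]
This group contains $p^*$ for each $p\in P(n)$, because the only non-trivial component of $p^*$ is the $p$-component of $n$.

The infinite places impose no condition unless $L$ is totally real, that is, unless $\delta=3$. In that case they impose $r>0$, which defines a subgroup of index $2$ since $p^*<0$ for some $p\in P(n)$. Finally, the kernel of $r\mapsto\chi_r$ is generated by $\Delta$ and $n$, and has dimension $2$.
\end{proof}

Condition (A) now gives control of both sides of the pairing between characters and $C[2]$.

\begin{lemma}\label{lLeft}
Every quadratic character of $C$ that is trivial on $C[2]$ lies in $G$.
\end{lemma}

\begin{proof}
Write the character as $\chi_b$ with $b\in V$, and put $d=d(b)$. Let $p\in P(n)$ with $p\nmid d$. Then the valuations of $b$ at the primes of $K$ above $p$ all have the same parity. Multiplying $b$ by $n$ or by an element of $K^{*2}$ changes neither $\chi_b$ nor $d$, so we may assume that $b$ is a unit at these primes.

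We have $p\in V$, and $\fA_p$ is the product of the primes of $L$ above $p$. Each of them has the same residue field as the prime $\fp$ of $K$ below it. Since the class of $\fA_p$ lies in $C[2]$, we obtain, in terms of quadratic residue symbols,
\[
1=\chi_b(\fA_p)=\prod_{\fp\mid p}\leg b\fp=\leg{N_{K/\Q}(b)}{p}=\leg dp .
\]
For inert $p$, the third equality holds because $b^{(p^2-1)/2}\equiv N_{K/\Q}(b)^{(p-1)/2}\bmod p$. Now (A) gives $d=1$, and so $b\in\Q^*K^{*2}$ by \eqref{e90}.
\end{proof}

\begin{lemma}\label{lRight}
Let $a\in V$. Then $\chi(\fA_a)=1$ for all $\chi\in G$ if and only if $|d(a)|=1$.
\end{lemma}

\begin{proof}
Put $m=|d(a)|$, and let $\chi_r\in G$ with $r\in\Q^*$. The field $L(\sqrt r)$ is multiquadratic, so each prime $q$ has residue degree $1$ or $2$ in it. Put $\epsilon_r(q)=1$ or $-1$ accordingly. A prime $\mathfrak Q$ of $L$ of norm $q^f$ then has $\chi_r(\mathfrak Q)=\epsilon_r(q)^f$. By \eqref{eNorm},
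\[
\chi_r(\fA_a)=\prod_{q\mid m}\epsilon_r(q),
\]
and this equals $1$ if $m=1$.

Conversely, suppose that all of $G$ is trivial on $\fA_a$. Let $r>0$ be a product of distinct $p^*$ with $p\in P(n)$ and $p\nmid m$. A prime $q\mid m$ lies in $S$, so it has residue degree $1$ in $L$, and it is unramified in $\Q(\sqrt r)$. Hence $\epsilon_r(q)=\leg rq$, and quadratic reciprocity gives
\[
1=\chi_r(\fA_a)=\leg rm=\prod_{p\mid r}\leg mp .
\]
Take $r=p$ with $p\equiv1\bmod4$, and $r=pp'$ with $p\equiv p'\equiv3\bmod4$. We find that, for $p\in P(n)$ not dividing $m$, the symbol $\leg mp$ equals $1$ if $p\equiv1\bmod4$, and equals a fixed sign $\eta$ if $p\equiv3\bmod4$. So $\leg{\eta m}{p}\ne-1$ for all $p\in P(n)$, and (A) gives $\eta m=1$.
\end{proof}

\subsection{A formula for the \texorpdfstring{$4$}{4}-rank}

\begin{theorem}\label{tAlgebraic}
Formula \eqref{eMain} holds for every generic $n$.
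\end{theorem}

\begin{proof}
Doubling induces an isomorphism $C/(2C+C[2])\cong2C/4C$. So $\rk_4\,C$ is the dimension of the group of quadratic characters of $C$ that are trivial on $C[2]$. By Corollary \ref{cDescent}(i) and Lemma \ref{lLeft}, this group is the left kernel of the pairing
\[
G\times V\longrightarrow\{\pm1\},\qquad(\chi,a)\longmapsto\chi(\fA_a).
\]
Let $\langle S\rangle$ be the subgroup of $\Q^*/\Q^{*2}$ generated by $S$. By Lemma \ref{lRight}, the right kernel of the pairing is the kernel of the homomorphism $V\to\langle S\rangle$, $a\mapsto|d(a)|$. Writing $D$ for the image of this homomorphism, we get
\begin{equation}\label{eDifference}
\rk_4\,C=\dim G-\dim D.
\end{equation}

Define $\phi\colon\langle S\rangle\to\Cl(K)/2\Cl(K)$ by sending $q\in S$ to the class of a prime above $q$. The choice of prime is immaterial, as conjugate primes have inverse classes. By Corollary \ref{cDescent}(ii), $\phi$ is surjective. Inert primes are principal and have square norm, so $\phi(N\mathfrak t)$ is the class of $\mathfrak t$ whenever $\mathfrak t$ is a product of distinct primes that ramify in $L/K$. Every element of $\langle S\rangle$ is represented by the norm of such a $\mathfrak t$, and $\mathfrak t$ occurs in \eqref{eV} for some $a$ exactly when its class lies in $2\Cl(K)$. Therefore $D=\ker\phi$, and
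\[
\dim D=|S|-\dim\Cl(K)[2].
\]
Inserting this and Lemma \ref{lGenus} into \eqref{eDifference} gives \eqref{eMain}.
\end{proof}

\section{The number of non-generic integers}\label{sCount}
This section is devoted to the following bound.

\begin{theorem}\label{tAnalytic}
The number of squarefree $n$ with $|n|\le X$ that are not generic is $O(X(\log X)^{-1/200})$.
\end{theorem}

\subsection{First reductions}
Genericity depends only on $P(n)$, and each set $P(n)$ arises from $O(1)$ squarefree integers. So from now on we count only squarefree $n\le X$ that are positive and coprime to $2\Delta$. We also fix one of the $O(1)$ squarefree divisors $u$ of $2\Delta$.

Suppose that $u$ is not a square in $K$, so that none of $\Delta$, $u$, $u\Delta$ is a rational square. Among the primes $p\nmid2\Delta$, the split ones with $\leg up=-1$ have indicator function $\frac14\big(1+\leg\Delta p\big)\big(1-\leg up\big)$. By Lemma \ref{lPrimes}, their reciprocal sum up to $X$ is $\frac14\log\log X+O(1)$. By Lemma \ref{lMult}, only $O(X(\log X)^{-1/4})$ values of $n$ have no such prime factor. This disposes of (B).

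If (A) fails for $d$, write $d=us$ with $u\mid2\Delta$ and $s$ positive and coprime to $2\Delta$. Then
\begin{equation}\label{eWitness}
n=sm,\qquad s\text{ is a product of split primes},\qquad us\ne1,\qquad\leg{us}{p}=1\text{ for all }p\mid m.
\end{equation}
With $u$ fixed, we call a positive integer $s$ satisfying \eqref{eWitness} a \emph{witness} for $n$. It remains to count the $n$ that have a witness. Put $Z=\exp((\log X)^{1/4})$.

\subsection{Small witnesses}

\begin{lemma}\label{lSmall}
The number of $n\le X$ with a witness $s\le Z$ is $O(X(\log X)^{-1/8})$.
\end{lemma}

\begin{proof}
Fix a possible witness $s\le Z$. As $us\neq1$ is squarefree, $\chi=\leg{4us}{\cdot}$ is a non-principal character modulo $4|u|s$. Apply Lemma \ref{lMult} with $f(p)=\frac12(1+\chi(p))$, and then Lemma \ref{lPrimes}. The number of possible $m\le X/s$ is
\[
\ll\frac{X}{s\log X}(\log X)^{1/2}(\log Z)^{1/2}.
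\]
The sum of this over $s\le Z$ is $\ll X(\log X)^{-1/2}(\log Z)^{3/2}=X(\log X)^{-1/8}$.
\end{proof}

\subsection{Large witnesses}

\begin{lemma}\label{lLarge}
Uniformly for $Z\le y^2\le X$, the number of $n\le X$ with a witness $s\in(y^2,y^4]$ is $O(X(\log y)^{-1/48}\log\log X)$.
\end{lemma}

\begin{proof}
Throughout, $s$ is restricted to $y^2<s\le\min(y^4,X)$. Cover this range by the $O(\log y)$ intervals $(A,2A]$ with $A=2^jy^2\le\min(y^4,X)$ and $j\geq 0$. Let $w$ be the completely multiplicative function with
\[
w(p)=\begin{cases}3/2&\text{if $p\le y$ and $p$ is inert in $K$},\\1&\text{otherwise.}\end{cases}
\]
Put $z=(\log y)^2$ and
\[
T(s)=\sum_{z<p\le y}\frac{w(p)}{p}\leg{us}{p}.
\]

We first discard the $s$ with $|T(s)|>1$. For distinct odd primes $p$ and $p'$, the sum of $\leg{s}{pp'}$ over any interval is at most $pp'$ in absolute value. Expanding the square and summing over all integers in $(A,2A]$, we obtain
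\[
\sum_{A<s\le2A}T(s)^2\ll A\sum_{p>z}\frac1{p^2}+\pi(y)^2\ll\frac{A}{(\log y)^2}.
\]
So the $s$ with $|T(s)|>1$ have reciprocal sum $O(1/\log y)$, and only $O(X/\log y)$ integers $n\le X$ are divisible by one of them.

Let $B$ be the set of $n\le X$ having a witness $s$ in our range with $|T(s)|\le1$. We shall bound the total weight of $B$. For such an $s$, let $f_s$ be the completely multiplicative function with
\[
f_s(p)=\begin{cases}\frac12w(p)\big(1+\leg{us}{p}\big)&\text{if }z<p\le y,\\w(p)&\text{otherwise.}\end{cases}
\]
If $s$ is a witness for $n=sm$, then $w(n)=w(m)=f_s(m)$. For $3\le t\le y$ we have $\sum_{p\le t}w(p)/p=\frac54\log\log t+O(1)$. Splitting the primes at $z$ and $y$, we find
\[
\sum_{p\le X}\frac{f_s(p)}{p}=\log\log X-\frac38\log\log y+\frac58\log\log z+\frac12T(s)+O(1).
\]
Since $\log z\ll\log\log X$, Lemma \ref{lMult} with $x=X/s$ yields
\begin{equation}\label{eWeight}
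\sum_{n\in B}w(n)\ll\frac{X\log\log X}{(\log y)^{3/8}}\sum_s\frac{\log X}{s\log(2X/s)},
\end{equation}
where $s$ runs over the squarefree products of split primes in our range. By Lemma \ref{lMult} again, each interval $(A,2A]$ contains $O(A(\log y)^{-1/2})$ of these. Moreover $\log X\le\log(2X/s)+4\log y$, and $\log(2X/s)\ge\frac12\log(2X/A)$ for $s\le\min(2A,X)$. The sum over $s$ in \eqref{eWeight} is therefore
\[
\ll(\log y)^{-1/2}\sum_A\Big(1+\frac{\log y}{\log(2X/A)}\Big)\ll(\log y)^{1/2}\log\log X.
\]
This proves the first of the two bounds
\[
\sum_{n\in B}w(n)\ll X(\log y)^{1/8}(\log\log X)^2,\qquad\sum_{n\le X}\frac{\mu^2(n)}{w(n)}\ll X(\log y)^{-1/6},
\]
and the second is Lemma \ref{lMult} with $f=1/w$. By the Cauchy--Schwarz inequality, $|B|^2$ is at most the product of the two sums. As $\frac18-\frac16=-\frac1{24}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tAnalytic}]
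Condition (B) and the witnesses $s\le Z$ have been dealt with. The range $(Z,X]$ is covered by the $O(\log\log X)$ intervals $(y^2,y^4]$ with $y^2=Z^{2^j}\le X$ and $j\ge0$. Each has $\log y\ge\frac12(\log X)^{1/4}$. By Lemma \ref{lLarge}, the number of $n\le X$ with a witness $s>Z$ is
\[
\ll X(\log X)^{-1/192}(\log\log X)^2\ll X(\log X)^{-1/200}.\qedhere
\]
\end{proof}

\section{The \texorpdfstring{$4$}{4}-rank for almost all \texorpdfstring{$n$}{n}}\label{sEnd}

\begin{proof}[Proof of Theorem \ref{tMain}]
By Theorem \ref{tAlgebraic}, formula \eqref{eMain} can fail only if $n$ is not generic. Theorem \ref{tAnalytic} bounds the number of such $n$. Since the squarefree integers have positive density, the exceptions make up $0\%$ of them.
\end{proof}

\begin{remark}\label{rSign}
Suppose that $K$ is real and $n<0$. The group $\mathrm{Sel}_{\chi_n}$ of \cite[Section 3.1]{KMS} consists of characters that are trivial at the infinite places of $K$. It therefore does not contain the character of $K(\sqrt n)/K$, although the proof of \cite[Theorem 3.4]{KMS} uses that it does. Allowing this character at the infinite places raises the count in that paper by one, in agreement with \eqref{eMain}.

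As an independent check, take $K=\Q(\sqrt2)$ and $n=-231=-3\cdot7\cdot11$. Here $7$ splits, $3$ and $11$ are inert, and Definition \ref{dGeneric} is quickly verified. So Theorem \ref{tAlgebraic} gives $4$-rank $2+1+0-2=1$. On the other hand, $\Q(\sqrt{-231})$ and $\Q(\sqrt{-462})$ have class numbers $12$ and $8$, and Kuroda's formula \cite{Lem} gives $|\Cl(K_n)|=48$. Four finite and two infinite places ramify in $K_n/K$, and the ambiguous class number formula gives $|\Cl(K_n)[2]|=2^5/4=8$. The $2$-part of $\Cl(K_n)$ is thus of type $(2,2,4)$, and has $4$-rank $1$.

A bounded change in the formula does not affect the Erd\H{o}s--Kac law for $\rk_4\,\Cl(K_n)$ deduced in \cite[Corollary 1.2]{KMS}.
\end{remark}

\end{document}
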